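\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\OBox}{\operatorname{Box}^\circ}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}
\title{A sharp volume bound for the local $h^*$-vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Karu, Stanley's local $h^*$-coefficients are the
multiplicities of intersection cohomologies of orbit closures in the
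stringy cohomology of a Gorenstein toric variety, and so they are
non-negative. We prove a sharp lower bound for their sum, linear in the
volume of the polytope, and we determine the case of equality.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the size of the numbers $c_{\sigma,i}$ introduced by
Stanley in \cite[Example~7.13]{S}. Stanley conjectured that they are
non-negative. Karu \cite{K} proved this by exhibiting them as
multiplicities: if $X_\Delta$ is a complete Gorenstein toric variety with
orbit closures $V_\sigma$, then
\begin{equation}\label{eq-karu}
H_{str}^k(X_\Delta;\RR)=\bigoplus_{\sigma\in\Delta}\bigoplus_{i\geq 0}
[IH^{k-2i}(V_\sigma;\RR)]^{c_{\sigma,i}} .
\end{equation}
The theorem does not say how often $IH^*(V_\sigma)$ occurs, or whether it
occurs at all. We give a sharp lower bound for the number of occurrences.

Let us first recall what is known. A Gorenstein cone $\sigma$ of dimension
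$d+1$ is the cone over a $d$-dimensional lattice polytope $P$. We always
assume $d\geq1$. The polynomial $c_\sigma(t)=\sum_i c_{\sigma,i}t^i$ is
now called the local $h^*$-polynomial of $P$, and the number of occurrences
is $c_\sigma(1)$. It is at most the normalized volume $\Vol(P)$. Borisov
and Mavlyutov \cite{BM} realized $c_\sigma(t)$ as the Hilbert series of a
graded vector space, which also gives non-negativity. Katz and Stapledon
\cite{KS} proved that $c_{\sigma,i}\geq c_{\sigma,1}$ for $1\leq i\leq d$,
where $c_{\sigma,1}$ is the number of interior lattice points of $P$.
Borger, Kretschmer and Nill \cite{BKN} showed that $c_\sigma(t)$ is
monotone under inclusion of polytopes of equal dimension. The polytopes
with $c_\sigma(t)=0$, called thin, are studied in \cite{BKN,KN}. At the
other extreme, Nill \cite{N} proved that in fixed dimension
$c_{\sigma,1},\ldots,c_{\sigma,d}$ are positive once the lattice width of
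$P$ is sufficiently large.

Our bound needs neither interior lattice points nor a hypothesis that grows
with the dimension. It uses only the edges at one vertex. Write $S_d$ for
the unimodular $d$-simplex.

\begin{theorem}\label{thm-main}
Let $L$ be a positive integer, and let $a_0$ be a vertex of $P$ such that
every edge through $a_0$ has lattice length at least $L$. Then
\begin{equation}\label{eq-main}
c_\sigma(1)\ \geq\ \Big(1-\frac1L\Big)^{d+1}\Vol(P)
-(-1)^d\Big(1-\frac1L\Big).
\end{equation}
For $L\geq2$, equality holds if and only if $P$ is isomorphic to $LS_d$.

More precisely, let $\{a_0\}=F_0<F_1<\cdots<F_d=P$ be any flag of faces,
and let $L_k$ be the lattice height of $F_k$ over $F_{k-1}$. Then
$L_k\geq L$ and
\begin{equation}\label{eq-flag}
c_\sigma(1)\ \geq\ \Big(1-\frac1L\Big)
\Big(\Vol(P)\prod_{k=1}^d\Big(1-\frac1{L_k}\Big)-(-1)^d\Big).
\end{equation}
\end{theorem}

For $L=1$ this is the inequality $c_\sigma(1)\geq0$ given by
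(\ref{eq-karu}). Nothing better holds if even one edge at $a_0$ has length
one, because lattice pyramids are thin and can have any volume. For $L=2$
the theorem shows that $P$ is thin only if $P\simeq 2S_d$ with $d$ even.

An edge of length $\ell$ corresponds to an orbit of codimension two along
which $X_\Delta$ has a transversal $A_{\ell-1}$ singularity. Thus the
singularities in codimension two control the multiplicities along all
smaller orbits. The dimension of $H^*_{str}(X_\Delta;\RR)$ is the sum of
the volumes of the maximal cones, so adding up (\ref{eq-main}) over these
cones gives:

\begin{corollary}\label{cor-main}
Let $X_\Delta$ be a complete Gorenstein toric variety of dimension
$n\geq2$ with $f$ torus fixed points. Suppose that along every orbit of
codimension two it has transversal type $A_{\ell-1}$ for some $\ell\geq L$.
Then the summands of (\ref{eq-karu}) that belong to the fixed points have
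total dimension at least
\[ \Big(1-\frac1L\Big)^{n}\dim H^*_{str}(X_\Delta;\RR)
+(-1)^n\Big(1-\frac1L\Big)f. \]
\end{corollary}

Equality holds, with $L=n+1$, for the fan over the faces of the reflexive
simplex $(n+1)S_n-(1,\ldots,1)$.

The long segments do not have to be edges, and they do not have to meet.
With a loss in the constant, they may lie anywhere in $P$.

\begin{theorem}\label{thm-seg}
\textup{(a)} If $P$ contains $d$ lattice segments with linearly independent
directions and lattice lengths $L_1,\ldots,L_d\geq2$, then
\[ c_\sigma(1)\ \geq\ \Vol(P)\prod_{k=1}^d\Big(1-\frac2{L_k}\Big). \]
\textup{(b)} If $P$ contains a lattice translate of the $L$-th dilate of a
$d$-dimensional lattice simplex, $L\geq2$, then
\[ c_\sigma(1)\ \geq\ \Big(1-\frac2L\Big)\Big(1-\frac1L\Big)^{d-1}\Vol(P). \]
\end{theorem}

Both bounds are positive as soon as the lengths are at least $3$, and
$2S_d$ with $d$ even shows that this range cannot be enlarged. For $d\geq2$
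and $L\geq3$ the simplex $LS_d$ exceeds the bound in (b) by a factor of at
most $3/2$, and for $d=2$ it attains the bound. A product bound similar to
(a) for the single number $c_{\sigma,1}$ is due to Freyer and Lucas
\cite{FL}. There the lengths must exceed $d$.

To prove the theorems we translate the cone by a real vector $b$. This
deforms $c_\sigma(1)$ to a function $C(b)$ on a torus, with generic value
$\Vol(P)$. We then return to $b=0$ through a chain of subtori and bound the
loss at each step. For Theorem~\ref{thm-main} we use a different
triangulation at every step. If $a_0$ is a simple vertex, the value on the
last circle is a Newton number in the sense of Kouchnirenko \cite{Ko}; see
\cite{F} for earlier lower bounds on Newton numbers. The final step uses
the Fej\'er kernel together with a combinatorial form of A'Campo's theorem
\cite{A} that the Lefschetz numbers of a monodromy vanish below the
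multiplicity. For Theorem~\ref{thm-seg} we translate the Ehrhart sheaf
itself, using the module structure found by Borisov and Mavlyutov
\cite{BM,B}, and we measure the loss by degrees of determinants.

Two natural strengthenings remain open. We do not know whether
(\ref{eq-main}) holds when $L$ is merely the lattice width of $P$, and we
do not have a sharp version for the individual coefficients
$c_{\sigma,i}$.

\section{Ranks in the decomposition theorem}\label{sec-ranks}

From now on $N\simeq\ZZ^{d+1}$, the cone $\sigma$ spans $N_\RR$, and
$P=\sigma\cap K^{-1}(1)$ for an integral linear function $K$. If $\tau$ is
the cone over a lattice polytope in $P$, we write $\spn\tau$ for its linear
span and $\Vol(\tau)$ for the normalized volume of the polytope. We put
$\Vol(0)=1$. A statement in square brackets stands for $1$ if it is true
and for $0$ otherwise.

Let $\cA$ be the sheaf of conewise polynomial functions on a fan. A graded
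sheaf $\cF$ of $\cA$-modules is called \emph{pure} if it is flabby and each
stalk $\cF_\tau$ is a free $\cA_\tau$-module of finite rank. We use the
following facts from \cite{BBFK,BL}.
\begin{itemize}
\item[(D1)] Every pure sheaf is a direct sum of shifts of elementary pure
sheaves $\cL_\tau$. The sheaf $\cL_\tau$ is supported on $\Star\tau$ and
has stalk $\cA_\tau$ at $\tau$. On a simplicial fan it is the restriction
of $\cA$ to $\Star\tau$.
\item[(D2)] The sheaf $\cL_\tau$ is obtained by extension of scalars from
the sheaf $\cL_0$ on the image of $\Star\tau$ in $N_\RR/\spn\tau$. For
every cone $\pi\neq0$, the restriction
$(\cL_0)_\pi\to\Gamma(\cL_0,\partial\pi)$ is an isomorphism modulo the
ideal generated by the linear functions.
\item[(D3)] The push-forward of a pure sheaf under a subdivision is pure.
\end{itemize}

On the fan of faces of $\sigma$, the ranks of the stalks $(\cL_\tau)_\pi$
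form a unitriangular matrix. Inverting it, we get integers $\gamma_\tau$
such that for every pure sheaf $\cF$
\begin{equation}\label{eq-count}
\#\{\text{summands of $\cF$ that are shifts of $\cL_\sigma$}\}
=\sum_{\tau\leq\sigma}\gamma_\tau\rk\cF_\tau .
\end{equation}
Here $\gamma_\sigma=1$, and $\gamma_\tau=-1$ if $\tau$ is a facet. The
$c_{\sigma,i}$ are the multiplicities of the shifts of $\cL_\sigma$ in the
Ehrhart sheaf of \cite{K}, whose stalk at $\tau$ has rank $\Vol(\tau)$.
Hence $c_\sigma(1)=\sum_\tau\gamma_\tau\Vol(\tau)$.

For a point $b\in N_\RR$ and a rational subspace $U\subset N_\RR$ define
\[ C(b)=\sum_{\tau\leq\sigma}\gamma_\tau\Vol(\tau)\,[b\in N+\spn\tau],
\qquad
C(U)=\sum_{\tau\leq\sigma}\gamma_\tau\Vol(\tau)\,[U\subset\spn\tau]. \]
Call $b\in U$ \emph{generic in $U$} if it lies in no proper rational affine
subspace of $U$. In that case $C(b)=C(U)$. The function $C(b)$ is
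$N$-periodic, and
\[ C(0)=c_\sigma(1),\qquad C(\ker K)=C(N_\RR)=\Vol(P). \]

Let $T$ be the simplicial fan over a lattice triangulation of $P$. For a
face $\tau\leq\sigma$, let $T(\tau)$ be the set of cones of $T$ that lie in
$\tau$ and have the same dimension as $\tau$. For $\rho\in T$, let
$\OBox(\rho)$ be the set of linear combinations of the primitive generators
of $\rho$ with all coefficients in $(0,1)$. In particular $\OBox(0)=\{0\}$.
Put
\[ B_\rho(b)=\#\big(N\cap(b+\OBox(\rho))\big),\qquad
\ell(\rho)=\sum_{\tau\leq\sigma}\gamma_\tau\,
\#\{\pi\in T(\tau)\mid\pi\geq\rho\}. \]
The half-open box of $\pi\in T$ is a fundamental domain in $\spn\pi$ for
the lattice spanned by the generators of $\pi$. Therefore
\begin{equation}\label{eq-box}
\sum_{\rho\leq\pi}B_\rho(b)=\Vol(\pi)\,[b\in N+\spn\pi].
\end{equation}
The number $\ell(\rho)$ is the value at $1$ of a relative local
$h$-polynomial. Part (a) of the next lemma, and part (b) for $b=0$, can be
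found in \cite{KS}.

\begin{lemma}\label{lem-tri}
\textup{(a)} $\ell(\rho)\geq0$ for all $\rho\in T$.

\textup{(b)} $C(b)=\sum_{\rho\in T}\ell(\rho)B_\rho(b)$ for all
$b\in N_\RR$.

\textup{(c)} If $\rho_0\in T(\tau)$, then
$\sum_{\rho\geq\rho_0}(-1)^{\dim\rho-\dim\rho_0}\ell(\rho)=\gamma_\tau$.
\end{lemma}

\begin{proof}
The push-forward of $\cL_\rho$ to the fan of faces of $\sigma$ is pure. Its
rank at $\tau$ is the number of $\pi\in T(\tau)$ with $\pi\geq\rho$. So (a)
follows from (\ref{eq-count}). For (b), sum (\ref{eq-box}) over
$\pi\in T(\tau)$, multiply by $\gamma_\tau$, and sum over $\tau$. For (c),
insert the definition of $\ell(\rho)$. The alternating sum over
$\rho_0\leq\rho\leq\pi$ vanishes unless $\pi=\rho_0$.
\end{proof}

\section{Long edges}\label{sec-edges}

Let $a$ be a vertex of $P$. Take any lattice triangulation of $P$, keep the
simplices that lie in faces not containing $a$, and join them to $a$. We
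say that the resulting fan $T$ is \emph{conical at $a$}. If $\rho\in T$
contains $a$, we write $\rho'$ for the facet of $\rho$ opposite to $a$.
Given $b\in N_\RR$, define two functions of $s\in\RR/\ZZ$:
\[ m(s)=\sum_{\rho\ni a}\ell(\rho)B_{\rho'}(b+sa),\qquad
r(s)=\sum_{\rho\not\ni a}\ell(\rho)B_{\rho}(b+sa). \]

\begin{lemma}\label{lem-circle}
The functions $m$ and $r$ are non-negative and have finite support. If
$D=\sum_s m(s)$, then
\[ C(b+sa)=D-m(s)+r(s). \]
In particular, $C(b+sa)=D$ for all but finitely many $s\in\RR/\ZZ$.
\end{lemma}

\begin{proof}
Non-negativity is Lemma~\ref{lem-tri}(a). The supports are finite because
a cone of $T$ that does not contain $a$ does not have $a$ in its span. If
$a\in\rho$, then $\OBox(\rho)$ is the disjoint union of the sets
$\alpha a+\OBox(\rho')$ with $0<\alpha<1$. Hence
\[ B_\rho(b+sa)=\sum_{s'\neq s}B_{\rho'}(b+s'a), \]
where $s'$ runs over $\RR/\ZZ$. Now apply Lemma~\ref{lem-tri}(b).
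\end{proof}

For the rest of this section we are in the situation of
Theorem~\ref{thm-main}. Some edge of $F_k$ through $a_0$ leaves $F_{k-1}$,
so $L_k\geq L$. For $L=1$ there is nothing more to prove, and we assume
$L\geq2$. Let $\tau_k$ be the cone over $F_k$, and put
\[ D_k=C(\spn{\tau_k}),\qquad \gamma_k=\gamma_{\tau_k}. \]
Thus $D_d=\Vol(P)$ and $\gamma_d=1$.

\begin{proposition}\label{prop-step} For $1\leq k\leq d$ we have
\[ D_{k-1}\ \geq\ \Big(1-\frac1{L_k}\Big)D_k
+L^{k-1}|\gamma_{k-1}+\gamma_k|. \]
\end{proposition}

\begin{proof}
Let $P'\subset P$ be the convex hull of $a_0$ and the points $a_0+Lv$,
where $v$ runs over the primitive edge directions at $a_0$. Triangulate
$P'$ using its vertices. Extend this to a triangulation of $P$ by placing
the vertices of $P$ outside $P'$ one at a time. Since $P'$ agrees with $P$
near $a_0$, every simplex containing $a_0$ has all its vertices in
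$a_0+LN$. Let $a$ be a vertex of $F_k$ of height $L_k$ over $F_{k-1}$, and
let $T$ be the fan conical at $a$ obtained from this triangulation.

Apply Lemma~\ref{lem-circle} with $b$ generic in $\spn{\tau_{k-1}}$. For
all but countably many $s$ the point $b+sa$ is generic in $\spn{\tau_k}$,
so $D=D_k$. If $s=j/L_k$, then $sa$ is a rational point of
$N+\spn{\tau_{k-1}}$. Hence $b+sa$ is congruent modulo $N$ to a generic
point of $\spn{\tau_{k-1}}$, and $C(b+sa)=D_{k-1}$. Summing over
$0\leq j<L_k$ and using $\sum_j m(j/L_k)\leq D_k$, we get
\[ L_kD_{k-1}\ \geq\ (L_k-1)D_k+\sum_j r(j/L_k). \]
It remains to show that $r(s)\geq L^{k-1}|\gamma_{k-1}+\gamma_k|$ for
$s=j/L_k$.

Choose $\rho_0\in T(\tau_{k-1})$ containing $a_0$, and let $\rho\geq\rho_0$
be a cone of $T$ not containing $a$. All generators of $\rho$ lie in
$a_0+LN$. Let $y$ be $1/L$ times the sum of those generators that are not
in $\rho_0$. Then $y\in N+\QQ a_0$ and
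$y+\OBox(\rho_0)\subset\OBox(\rho)$. The point $b+sa+y$ is again congruent
to a generic point of $\spn{\rho_0}$, so by (\ref{eq-box})
\[ B_\rho(b+sa)\ \geq\ B_{\rho_0}(b+sa+y)=\Vol(\rho_0)\ \geq\ L^{k-1}. \]
The cone spanned by $\rho_0$ and $a$ lies in $T(\tau_k)$. Applying
Lemma~\ref{lem-tri}(c) to this cone and to $\rho_0$ gives
\[ \sum_{\rho\geq\rho_0,\ \rho\not\ni a}
(-1)^{\dim\rho-\dim\rho_0}\ell(\rho)=\gamma_{k-1}+\gamma_k. \]
As $\ell(\rho)\geq0$, the same sum without signs is at least
$|\gamma_{k-1}+\gamma_k|$. This proves the bound on $r(s)$.
\end{proof}

On the circle spanned by $a_0$ only one point is congruent to $0$, so the
preceding argument gives nothing for the passage from $D_0$ to $C(0)$. We
use the Fourier coefficients of $m$ instead.

\begin{proposition}\label{prop-fejer} We have
\[ c_\sigma(1)\ \geq\ \Big(1-\frac1L\Big)(D_0-\gamma_0). \]
\end{proposition}

\begin{proof}
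Apply Lemma~\ref{lem-circle} with $a=a_0$, $b=0$ and any $T$ conical at
$a_0$. Then $D=D_0$ and $c_\sigma(1)\geq D_0-m(0)$. By the definition of
$\ell(\rho)$ and by (\ref{eq-box}),
\[ m(s)=\sum_{\tau\ni a_0}\gamma_\tau
\sum_{\pi\in T(\tau),\ \pi\ni a_0}\Vol(\pi')\,[sa_0\in N+\spn{\pi'}]. \]
The ray $\tau=\tau_0$ contributes $\gamma_0[s=0]$.

Let $\tau$ be the cone over a face $F\neq\{a_0\}$. The cone $\pi'$ has the
same span as a facet of $\tau$ not containing $a_0$. Let $\mu$ be the
primitive integral linear function on $\spn\tau$ that vanishes on this
facet and is non-negative on $\tau$, and put $h=\mu(a_0)>0$. Then
$sa_0\in N+\spn{\pi'}$ if and only if $sh\in\ZZ$. Since $a_0$ does not
minimize $\mu$ on $F$, the function $\mu$ decreases along some edge of $F$
through $a_0$. It decreases by at least the lattice length of that edge,
so $h\geq L$. Therefore
\[ m(s)=\gamma_0[s=0]+m'(s), \]
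where $m'$ is an integer combination of indicator functions of subgroups of
$\RR/\ZZ$ of order at least $L$.

The Fej\'er kernel
\[ \Phi(s)=\Big|\frac1L\sum_{j=0}^{L-1}e^{2\pi ijs}\Big|^2 \]
is non-negative, and $\Phi(0)=1$. It has constant term $1/L$, and its
frequencies are less than $L$ in absolute value. So its average over any
subgroup of order at least $L$ is $1/L$. Since $m\geq0$,
\[ m(0)\ \leq\ \sum_s m(s)\Phi(s)=\gamma_0+\frac1L\sum_s m'(s)
=\gamma_0+\frac{D_0-\gamma_0}{L}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We have $L^{k-1}\prod_{j<k}(1-1/L_j)\geq(L-1)^{k-1}\geq1$. Iterating
Proposition~\ref{prop-step} therefore gives
\[ D_0\ \geq\ \Vol(P)\prod_{k=1}^d\Big(1-\frac1{L_k}\Big)
+\sum_{k=1}^d|\gamma_{k-1}+\gamma_k|. \]
The last sum is at least
$\sum_k(-1)^{k-1}(\gamma_{k-1}+\gamma_k)=\gamma_0-(-1)^d$. Together with
Proposition~\ref{prop-fejer} this proves (\ref{eq-flag}), and hence
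(\ref{eq-main}).

If $P=LS_d$, then $c_\sigma(1)=B_\sigma(0)$ counts the vectors in
$\{1,\ldots,L-1\}^{d+1}$ whose sum is divisible by $L$. Averaging over the
$L$-th roots of unity, we find that their number is
$\big((L-1)^{d+1}-(-1)^d(L-1)\big)/L$. So equality holds in
(\ref{eq-main}).

Conversely, suppose that equality holds in (\ref{eq-main}). Let $F$ be a
facet of $P$ through $a_0$, and choose the flag with $F_{d-1}=F$. All
inequalities used above must be equalities, so
\[ \Vol(P)-\Vol(F)=D_{d-1}=\Big(1-\frac1L\Big)\Vol(P). \]
Thus $\Vol(P)=L\Vol(F)$. Take an edge $[a_0,a]$ that leaves $F$. The vertex
$a$ has height at least $L$ over $F$. Comparing volumes, we see that $P$ is
the pyramid over $F$ with apex $a$, that the edge has length $L$, and that
its primitive direction has height one over $F$.

Every vertex other than $a_0$ lies outside some facet through $a_0$. Hence
these vertices are of the form $a_0+Lv_i$, and the primitive normals
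$\mu_i$ of the corresponding facets satisfy $\mu_i(v_j)=[i=j]$. It follows
that the $v_i$ form a basis of $N\cap\ker K$, and $P\simeq LS_d$.
\end{proof}

\section{Translated Ehrhart sheaves}\label{sec-sheaves}

To prove Theorem~\ref{thm-seg} we interpret $C(b)$ as the rank of a linear
map. Let $A$ be the ring of polynomial functions on $N_\RR$, and let $A_U$
be its quotient ring of polynomial functions on a subspace $U$. For an
$A$-module $M$, we write $\overline M$ for its reduction modulo the ideal
generated by the linear functions.

Choose general real numbers $f_a$ for $a\in P\cap N$. Following
\cite{BM,B}, we make the group ring $\RR[N]$, graded by $K$, into an
$A$-module. A linear function $\mu$ acts as multiplication by
\[ \sum_{a\in P\cap N}f_a\,\mu(a)\,x^a. \]
For general $f_a$ the ring $\RR[\sigma\cap N]$ is a finite $A$-module
\cite{Ko,BM}.

For $b\in N_\RR$, let $M_b$ be the span of the monomials $x^u$ with
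$u\in N\cap(b+\sigma)$. Let $M_b^\circ$ be the span of those with $u$ in
the interior of $b+\sigma$. Both are $A$-submodules of $\RR[N]$. Let $R$ be
the set of primitive inner normals of the facets of $\sigma$. Then $M_b$
and $M_b^\circ$ are defined by the inequalities
\[ \mu(u)\geq\lceil\mu(b)\rceil\qquad\text{and}\qquad
\mu(u)\geq\lfloor\mu(b)\rfloor+1,\qquad\mu\in R, \]
respectively.

\begin{lemma}\label{lem-image}
\textup{(a)} For every $b$, the image of $M_b^\circ$ in $\overline{M_b}$
has dimension $C(b)$.

\textup{(b)} If $b$ is generic in a rational subspace $U$, then the image
$I_b$ of $M_b^\circ$ in $M_b\otimes_A A_U$ is a free direct summand of rank
$C(U)$.
\end{lemma}

\begin{proof}
For a face $\tau\leq\sigma$, let $\cE^b_\tau$ be the quotient of $M_b$ by
the monomials that are not in $b+\tau$. These modules form a flabby sheaf
$\cE^b$ of $\cA$-modules. Its space of sections that vanish on
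$\partial\sigma$ is $M^\circ_b$.

The sheaf depends only on the cell containing $b$ in the arrangement of
hyperplanes $\mu=j$, with $\mu\in R$ and $j\in\ZZ$. To see that it is pure,
we may therefore assume that $qb\in N$ for some positive integer $q$. Then
$\cE^b_\tau$ is isomorphic to a direct summand of
$\RR[\tau\cap\frac1qN]$. This ring is Cohen--Macaulay \cite{H} of dimension
$\dim\tau$ and finite over $\cA_\tau$, so it is free over $\cA_\tau$. Hence
the graded module $\cE^b_\tau$ is free. For any $b$, the growth of the
Hilbert function shows that its rank is $\Vol(\tau)[b\in N+\spn\tau]$. By
(\ref{eq-count}), exactly $C(b)$ summands of $\cE^b$ are shifts of
$\cL_\sigma$.

All sections of $\cL_\sigma$ vanish on $\partial\sigma$. For
$\tau\neq\sigma$, (D2) shows that the sections of $\cL_\tau$ vanishing on
$\partial\sigma$ lie in $\tau^\perp\cdot(\cL_\tau)_\sigma$, where
$\tau^\perp$ is the space of linear functions that vanish on $\tau$. These
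sections map to zero in $(\cL_\tau)_\sigma\otimes_A A_U$ whenever
$U\subset\spn\tau$. Taking $U=0$ proves (a). In (b), a summand $\cL_\tau$
can occur only if $\cE^b_\tau\neq0$, and this forces $U\subset\spn\tau$.
\end{proof}

Fix a rational subspace $U$. We now compare the modules $I_b$ for different
points $b$ generic in $U$. Multiplication by $\mu\in R$ raises the value of
$\mu$ on every monomial by at least one, and it does not lower the other
elements of $R$. So once $\mu$ is inverted, $M_b$ and $M_b^\circ$ no longer
depend on the right hand side of the inequality for $\mu$. Forming the
image $I_b$ commutes with localization. This has two consequences.
\begin{itemize}
\item Over the fraction field of $A_U$, all $I_b$ span the same vector
space $I$, of dimension $C(U)$.
\item Let $H$ be a hyperplane in $U$. If
$\lceil\mu(b)\rceil\geq\lceil\mu(b')\rceil$ for all $\mu\in R$ vanishing on
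$H$, then $I_b\subset I_{b'}$ after localization at the ideal of $H$.
\end{itemize}
For $u\in N\cap U$, multiplication by $x^u$ carries $I_b$ onto $I_{b+u}$.
Thus the group $N\cap U$ acts on $I$. Let $\nu_H(u)$ be the order of
vanishing along $H$ of the determinant of $x^u$ on $I$.

\begin{lemma}\label{lem-det}
\textup{(a)} The map $\nu_H:N\cap U\to\ZZ$ is a homomorphism that vanishes
on $N\cap H$. If $a\in P\cap N\cap U$, then $\nu_H(a)\geq0$ and
$\sum_H\nu_H(a)\leq C(U)$.

\textup{(b)} Let $b,b'$ be generic in $U$, and suppose that
$e_\mu=\lceil\mu(b)\rceil-\lceil\mu(b')\rceil$ is non-negative for all
$\mu\in R$. Let $\cH$ be the set of hyperplanes $U\cap\ker\mu$ with
$e_\mu>0$. For each $H\in\cH$ let $u_H\in N\cap U$ satisfy
$\mu(u_H)\geq e_\mu$ for all $\mu\in R$ vanishing on $H$. Then
$I_b\subset I_{b'}$, and the map $\overline{I_b}\to\overline{I_{b'}}$ has
corank at most $\sum_{H\in\cH}\nu_H(u_H)$.
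\end{lemma}

\begin{proof}
(a) The determinant is multiplicative. If $u\in H$, then $I_{b+u}$ and
$I_b$ have the same localization at $H$, so $\nu_H(u)=0$. If
$a\in P\cap N\cap U$, then $x^a$ is an injective endomorphism of degree one
of the graded free module $I_b$. Its determinant is a non-zero polynomial
of degree $C(U)$.

(b) The inclusion is induced by $M_b\subset M_{b'}$ and
$M^\circ_b\subset M^\circ_{b'}$. It becomes an isomorphism when the $\mu$
with $e_\mu>0$ are inverted. So, up to a constant, its determinant is a
product of equations of hyperplanes in $\cH$. After localization at
$H\in\cH$ we have
\[ x^{u_H}I_{b'}\subset I_b\subset I_{b'}. \]
Hence the equation of $H$ occurs at most $\nu_H(u_H)$ times. Finally, the
corank at the origin of a square matrix of polynomials is at most the order
of vanishing of its determinant there.
\end{proof}

\begin{proposition}\label{prop-hyp}
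Let $W\subset\ker K$ be a rational subspace and $L$ a positive integer. Let
$a_0,\ldots,a_k$ be lattice points of $P$ whose differences lie in
$W\cap LN$. Let $W_1,\ldots,W_r$, $r\geq1$, be distinct rational
hyperplanes in $W$, none of which contains all these differences. Then
\[ \sum_{j=1}^r\big(C(W)-C(W_j)\big)\ \leq\ \frac{k+1}{L}\,C(W). \]
\end{proposition}

\begin{proof}
Take $U=W+\RR a_0$. Then $W$ is a hyperplane in $U$. By
Lemma~\ref{lem-det}(a), the number $Y=\nu_W(a_i)$ does not depend on $i$.

Fix $j$. Choose $a,a'$ among the $a_i$ such that the lattice vector
$v=(a'-a)/L$ is not in $W_j$, and put $p=a+a'$. Let $R'$ be the set of
$\mu\in R$ that vanish on $W_j$ but not on $U$. Since $U$ is spanned by
$W_j$, $a$ and $a'$, we have $\mu(p)>0$ for $\mu\in R'$. So two elements of
$R'$ with the same kernel $H$ in $U$ are positive multiples of each other
on $U$. We call $H$ positive or negative according to the sign of $\mu(v)$.
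The case $\mu(v)=0$ occurs exactly when $H=W$.

Let $b$ be generic in $W_j$. Choose a sufficiently small $\epsilon>0$,
outside a countable set, so that $b-\epsilon v$ is generic in $W$ and the
four points in the following table are generic in $U$. The table lists
$\lceil\mu(b_i)\rceil$ for $\mu\in R'$. For $\mu\notin R'$ this number does
not depend on $i$.
\[
\begin{array}{l|ccc}
 & \mu(v)>0 & \mu(v)=0 & \mu(v)<0\\ \hline
b_1=b+\epsilon p+\epsilon^2v & 1&1&1\\
b_2=b-\epsilon v+\epsilon^2p & 0&1&1\\
b_3=b-\epsilon v-\epsilon^2p & 0&0&1\\
b_4=b-\epsilon p+\epsilon^2v & 0&0&0
\end{array}
\]
We obtain maps between vector spaces of dimension $C(U)$:
\[ \overline{I_{b_1}}\longrightarrow\overline{I_{b_2}}\longrightarrow
\overline{I_{b_3}}\longrightarrow\overline{I_{b_4}}. \]
Since $I_{b_i}$ is a direct summand, $\overline{I_{b_i}}$ is the image of
$M^\circ_{b_i}$ in $\overline{M_{b_i}}$. Moreover
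\[ M^\circ_{b_1}=M^\circ_b,\quad M_{b_4}=M_b,\qquad
M^\circ_{b_2}=M^\circ_{b-\epsilon v},\quad M_{b_3}=M_{b-\epsilon v}. \]
By Lemma~\ref{lem-image}(a), the composition of all three maps has rank
$C(W_j)$, and the middle map has rank $C(W)$.

Apply Lemma~\ref{lem-det}(b) to each map. The middle map involves only the
hyperplane $W$, and we may take $u_W=a$. Thus
\begin{equation}\label{eq-mid}
C(W)\ \geq\ C(U)-Y.
\end{equation}
The first map involves only positive hyperplanes, with $u_H=v$. The last
involves only negative ones, with $u_H=-v$. The rank of the composition is
at least the rank of the middle map minus the coranks of the other two, so
\[ C(W)-C(W_j)\ \leq\sum_{H\cap W=W_j}|\nu_H(v)|
\ \leq\ \frac1L\sum_{H\cap W=W_j}\ \sum_{i=0}^k\nu_H(a_i). \]
The second inequality holds because $L\nu_H(v)=\nu_H(a')-\nu_H(a)$ and all
$\nu_H(a_i)$ are non-negative.

Now sum over $j$. No hyperplane $H$ occurs twice, and $W$ does not occur.
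By Lemma~\ref{lem-det}(a) and (\ref{eq-mid}), for each $i$ we have
\[ \sum_{H\neq W}\nu_H(a_i)\ \leq\ C(U)-Y\ \leq\ C(W). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-seg}]
(a) Let $W^k$ be the span of the directions of the first $k$ segments.
Apply Proposition~\ref{prop-hyp} to $W^k$, the two endpoints of the $k$-th
segment and the single hyperplane $W^{k-1}$. This gives
\[ C(W^{k-1})\ \geq\ \Big(1-\frac2{L_k}\Big)C(W^k). \]
Since $C(W^d)=\Vol(P)$ and $C(W^0)=c_\sigma(1)$, the bound follows.

(b) Let $W$ be the direction space of a $k$-dimensional face of the dilated
simplex, $k\geq2$. The $k+1$ facets of this face have distinct direction
spaces. Apply Proposition~\ref{prop-hyp} to these spaces and to the $k+1$
vertices of the face. It shows that one of the spaces, say $W'$, satisfies
$C(W')\geq(1-1/L)C(W)$. Starting from the whole simplex, we reach after
$d-1$ steps an edge whose direction space $W$ satisfies
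\[ C(W)\ \geq\ \Big(1-\frac1L\Big)^{d-1}\Vol(P). \]
As in (a), we have $c_\sigma(1)\geq(1-2/L)C(W)$. This completes the proof.
\end{proof}

\end{document}
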